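\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\rad}{rad}
\newcommand{\eps}{\varepsilon}
\newcommand{\mez}{\frac12}
\newcommand{\tdm}{\frac32}
\newcommand{\xT}{\mathbf T}
\newcommand{\xR}{\mathbf R}
\newcommand{\xZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
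\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Radius of analyticity of water waves]{The radius of analyticity of periodic water waves on long time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic gravity water waves over a flat bottom carrying a source term, in any dimension and at any finite depth. For data of size $\eps$ which are holomorphic in a strip of width $\sigma_0$, Alazard, Burq and Zuily obtained a lifespan $c/\eps$ and a strip of width $\sigma_0-K\eps t$. We show that, for every $T$ and for $\eps$ small enough, the solution exists up to time $T/\eps^2$ in a strip of width $\sigma_0\exp(-K(\eps\min(t,1)+\eps^2t))$, with $K$ independent of $T$. For surfaces of dimension at least two this law is optimal, up to the value of $K$. In dimension one the loss on this time scale tends to zero with $\eps$.
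\end{abstract}

\maketitle

\section{Introduction}

A water wave which is analytic at the initial time remains analytic for a while, but its complex singularities may approach the real domain. We determine how fast this can happen for small periodic gravity waves.

Analytic solutions were first constructed by Cauchy--Kowalevski arguments, see Kano and Nishida \cite{KN}. Alazard, Burq and Zuily \cite{ABZ} treated every dimension, on times of order $\eps^{-1}$ for data of size $\eps$, and with a source term at the bottom. Their theorem is our starting point.

Longer times are known in Sobolev spaces, without source term. For one-dimensional surfaces the time $\eps^{-2}$ is reached in \cite{Wu09,HuIT,HIT}, and Berti, Feola and Pusateri \cite{BFP} reach $\eps^{-3}$ in infinite depth. For two-dimensional periodic surfaces in infinite depth, the time $\eps^{-2}$ is obtained by Zheng \cite{Zh}. With a generic surface tension it is obtained by Feola, Montalto and Murgante \cite{FMM}, after work of Ionescu and Pusateri \cite{IP}. These results do not estimate the radius of analyticity. In the other direction, see \cite{LMMT} for transfers of energy in the presence of constant vorticity. For the Euler equations without free boundary, the decay of the radius is studied in \cite{LO}, and Constantin, Kukavica and Vicol \cite{CKV} show that it behaves better in Lagrangian coordinates.

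We now describe the problem. Let $\xT^d=(\xR/2\pi\xZ)^d$ and $g,h>0$. Given $\eta,\psi,b$, let $\phi$ be harmonic in $\{-h<y<\eta(t,x)\}$, with $\phi=\psi$ on $y=\eta$ and $\partial_y\phi=b$ on $y=-h$. Put
\[
(V,B)=\nabla_{x,y}\phi|_{y=\eta},\qquad G(\eta)(\psi,b)=B-V\cdot\nabla\eta .
\]
The water waves system is
\begin{equation}\label{WW}
\left\{\begin{aligned}
&\partial_t\eta=G(\eta)(\psi,b),\\
&\partial_t\psi+g\eta+\tfrac12|\nabla\psi|^2-\tfrac12(1+|\nabla\eta|^2)B^2=0,\\
&(\eta,\psi)|_{t=0}=(\eta_0,\psi_0).
\end{aligned}\right.
\end{equation}
For $u=\sum_{\xi\in\xZ^d}\hat u(\xi)e^{ix\cdot\xi}$, the norm of $\cH^{\sigma,s}$ is
\[
\|u\|_{\sigma,s}^2=\sum_\xi e^{2\sigma\langle\xi\rangle}\langle\xi\rangle^{2s}|\hat u(\xi)|^2,\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
For bounded $\sigma\ge0$ it is equivalent to the norm used in \cite{ABZ}. The main theorem of \cite{ABZ} assumes $s>3+d/2$ and $\sigma_0\le\lambda_0h$ with $\lambda_0<1$. For data of size $\eps$ and radius $\sigma_0$, and $b$ of size $\eps$ in Sobolev norms, it gives a solution on $[0,c/\eps]$ with radius $\sigma_0-K\eps t$. We shall see that the loss $\eps t$ should be replaced by
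\[
\ell_\eps(t)=\eps\min(t,1)+\eps^2t .
\]

\subsection{Well-posedness on a time interval of size $\eps^{-2}$.}
We measure the source through $\fb=\cosh(h|D|)^{-1}b$, and set
\[
N_\sigma(b)=\|\fb\|_{(L^1\cap L^\infty)(\xR_+;\cH^{\sigma,s+3/2})}+\|\partial_t\fb\|_{L^\infty(\xR_+;\cH^{\sigma,s+3/2})}.
\]

\begin{theo}\label{T1}
Let $d\ge1$, $g,h,\bar\sigma>0$ and $s>2+d/2$. There are positive constants $\eps_*,c_*,C_*,K_*$ with the following property. Let $0<\eps\le\eps_*$ and $0<\sigma_0\le\bar\sigma$, and let $\eta_0,\psi_0$ be smooth, with
\begin{equation}\label{data}
\|\eta_0\|_{\sigma_0,s+\mez}+\|B|_{t=0}\|_{\sigma_0,s}+N_{\sigma_0+K_*\eps}(b)\le\eps .
\end{equation}
Put $\sigma(t)=\sigma_0-K_*\ell_\eps(t)$. If $t_1\le c_*\eps^{-2}$ and $\sigma(t_1)>0$, then \eqref{WW} has a unique solution on $[0,t_1]$ such that
\begin{equation}\label{bound}
\|\eta(t)\|_{\sigma(t),s+\mez}+\|\nabla\psi(t)\|_{\sigma(t),s-\mez}+\|(V,B)(t)\|_{\sigma(t),s}\le C_*\eps .
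\end{equation}
\end{theo}

\begin{rema}
If $\sigma_0\le\lambda_0h$ with $\lambda_0<1$, the last term in \eqref{data} is controlled by the same norms of $b$ with values in $L^2(\xT^d)$. Hence the assumptions of \cite{ABZ} imply \eqref{data}, with $C\eps$ in place of $\eps$. For sources with values in $H^{s+3/2}$ one can take $\sigma_0=h-K_*\eps$. If $b=0$, the radius $\sigma_0$ is arbitrary.
\end{rema}

\subsection{Longer time intervals.}
Our main result removes the restriction on $\eps^2t$. It makes no genericity assumption on the depth or on the data.

\begin{theo}\label{T2}
Let $d\ge1$, $g,h,\sigma_0>0$ and $s>2+d/2$.

{\rm(i)} There are $K,C_*>0$ such that, for every $T>0$, there is $\eps_T>0$ with the following property. If \eqref{data} holds with $\eps\le\eps_T$, then the solution exists on $[0,T\eps^{-2}]$ and satisfies \eqref{bound} with
\[
\sigma(t)=\sigma_0\exp\big(-K\ell_\eps(t)\big).
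\]

{\rm(ii)} If $d=1$ and $0<\sigma'<\sigma_0$, the same holds with $\sigma(t)=\sigma'$. The constants $C_*$ and $\eps_T$ then depend on $\sigma'$.
\end{theo}

\subsection{Optimality.}
Let $\rad(t)$ be the supremum of the $\sigma$ such that $\eta(t),\psi(t)\in\cH^{\sigma,0}$.

\begin{theo}\label{T3}
Let $d\ge2$ and $b=0$. There is $c>0$ such that, for every $T>0$ and all sufficiently small $\eps$, there are data satisfying \eqref{data} for which
\[
\inf_{0\le t'\le t}\rad(t')\le\sigma_0\exp\big(-c\,\ell_\eps(t)\big)\qquad\text{for all }t\in[0,T\eps^{-2}].
\]
If $d=1$, this holds with $\eps\min(t,1)$ in place of $\ell_\eps(t)$.
\end{theo}

\begin{rema}
(i) Thus, for $d\ge2$, both terms of $\ell_\eps$ and the exponential decay are sharp, and $\eps^{-2}$ is exactly the time scale on which a fixed strip persists for all data. A loss of size $\eps$ does occur, as asserted in \cite{ABZ}, but it does not accumulate.

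(ii) We give no explicit value of $\eps_T$, and we do not claim that solutions break down. For $d=1$ we do not determine when a fixed part of the strip is first lost.
\end{rema}

\subsection{Organization of the paper.}
Section \ref{S2} contains the elliptic estimates. In Section \ref{S3} we choose coordinates which follow the oscillating part of the motion of the particles. They are modelled on those of Wu \cite{Wu09,Wu11}; see also the Lagrangian mean of \cite{AMc}. In these coordinates the nonlinearity loses half a derivative, except for transport by a quadratic field whose average is the Stokes drift.

Theorem \ref{T1} is proved in Section \ref{S4} by a normal form \cite{Sh}, cut off at frequency $\eps^{-2}$. Cut-offs depending on $\eps$ are also used in \cite{IP,FMM}. In Section \ref{S5} we prove Theorem \ref{T2}, by showing that only the drift costs analyticity at the rate $\eps^2$. There we conjugate by the exponential of an operator of order $1/2$, as in \cite{AB,BFP}. Theorem \ref{T3} is proved in Section \ref{S6}, using the cellular drift of two crossed standing waves, which is known from experiments \cite{FX}. Appendix \ref{App} deals with changes of variables and with resonances.

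\section{Elliptic regularity}\label{S2}

\subsection{Preliminaries.}
After rescaling $t$, $\psi$ and $b$, we assume $g=1$. We write $\cH^m$ and $\|\cdot\|_m$ when the radius $\sigma$ is understood, and all constants are uniform in $\sigma\in[0,\bar\sigma]$. Since $e^{\sigma\langle\xi\rangle}$ is submultiplicative, the Sobolev product rules hold in these spaces \cite[Appendix A]{ABZ}. For $m\ge0$ and $m'>d/2$,
\[
\|ff'\|_m\le C\|f\|_{m'}\|f'\|_m+C\|f\|_m\|f'\|_{m'},
\]
and the last term can be omitted if $m\le m'$. We also have
\begin{equation}\label{cauchy}
\big\||D|^nf\big\|_{\sigma,m}\le n!\,\delta^{-n}\|f\|_{\sigma+\delta,m}.
\end{equation}
A map is called \emph{analytic} if it is the sum of a normally convergent power series in a ball around the origin, with radius and bounds independent of $\sigma$.

The operator $\Pi$ removes the mean, and $\Pi_N$ is the projection on the frequencies $\langle\xi\rangle\le N$. We put $\omega(a)=(a\tanh ha)^{1/2}$ and $\omega(\xi)=\omega(|\xi|)$. Negative powers of $\omega(D)$ vanish on constants, and $\cR=\nabla\omega(D)^{-2}$.

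\subsection{Harmonic extension.}
For small $Y=(\beta,\zeta):\xT^d\to\xR^d\times\xR$, the map $X(\alpha)=(\alpha+\beta(\alpha),\zeta(\alpha))$ parametrizes a graph. Let $\phi$ be harmonic between the bottom and this graph, with $\phi\circ X=f$. We denote $(\nabla_{x,y}\phi)\circ X$ by $\cD^N(Y)f$ if $\partial_y\phi=0$ on the bottom, and by $\cD^D(Y)f$ if $\phi=0$ there. The subscripts $x$ and $y$ denote horizontal and vertical components. For $\bullet\in\{N,D\}$, set
\[
\cP^\bullet(Y)f=f\,\cD^\bullet(Y)f-\tfrac12\cD^N(Y)(f^2).
\]

\begin{prop}\label{ell}
Let $r>2+d/2$ and $r-1\le m\le r$. Then $\cD^\bullet(Y)$ is an analytic function of $Y\in\cH^r$ with values in the bounded linear maps $\cH^m\to\cH^{m-1}$. Likewise $\cP^\bullet(Y)$ is analytic with values in the bounded quadratic maps $\cH^{r-1/2}\to\cH^{r-1}$.
\end{prop}

Related statements about the Dirichlet--Neumann operator are in \cite{ABZ,BMV}.

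\begin{proof}
Let $\cZ^k$ be the space of $F\in L^2((-h,0);\cH^k)$ with $\partial_zF\in L^2((-h,0);\cH^{k-1})$. It embeds in $C^0([-h,0];\cH^{k-1/2})$. By the product rules it is an algebra for $k>(d+1)/2$.

Consider first, in the flat strip, the problem $\Delta w=\cnx E+F$, $w|_{z=0}=f$, with either $\partial_zw=E_z$ or $w=0$ on $z=-h$. Then
\begin{equation}\label{flat}
\|\nabla w\|_{\cZ^k}\le C\big(\|E\|_{\cZ^k}+\|F\|_{L^2\cH^{k-1}}+\|f\|_{k+\mez}\big).
\end{equation}
Indeed, subtracting $(1+z/h)e^{z|D|}f$ reduces us to $f=0$. For each Fourier mode, the energy identity and the Poincar\'e inequality $\langle\xi\rangle\|\hat w\|_{L^2_z}\le C\|\widehat{\nabla w}\|_{L^2_z}$ give the bound in $L^2\cH^k$. The equation then bounds $\partial_z^2w$.

Following \cite{La}, we straighten the domain by $\Phi(\alpha,z)=(\alpha,z)+(1+z/h)e^{z|D|}Y$. We have $\|D\Phi-I\|_{\cZ^{r-1/2}}\le C\|Y\|_r$. Therefore $J=\det D\Phi$, $(D\Phi)^{-1}$ and $A=J(D\Phi)^{-1}(D\Phi)^{-T}$ are analytic in $Y$ with values in $\cZ^{r-1/2}$. For $w=\phi\circ\Phi$, the equation $\Delta\phi=F$ becomes
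\[
\Delta w=\cnx\big((I-A)\nabla w\big)+J\,F\circ\Phi ,
\]
and the Neumann condition becomes $(A\nabla w)_z=0$. By \eqref{flat}, a Neumann series solves this problem with $\nabla w\in\cZ^k$, for $r-\tdm\le k\le r-\mez$. Taking $F=0$, $k=m-\mez$ and the trace of $(D\Phi)^{-T}\nabla w$, we obtain the first claim.

For the second claim, let $\phi$ be the extension of $f$ and $\phi'$ the Neumann extension of $f^2/2$. Then $p=\phi^2/2-\phi'$ vanishes on the surface, $\partial_yp=0$ on the bottom, and $\Delta p=|\nabla\phi|^2$. Moreover $\cP^\bullet f=\nabla p\circ X$. Since $|\nabla\phi|^2\circ\Phi\in\cZ^{r-1}$, we may take $k=r-\mez$.
\end{proof}

Since $\cD^N_y(0)=\omega(D)^2$, the operator $\Pi\cD^N_y(Y):\cH^m\to\cH^{m-1}$ is invertible on functions of mean zero. So for $q$ of mean zero there is a harmonic function $\phi^0$, unique up to a constant, with $\partial_y\phi^0=0$ on the bottom and $\Pi(\partial_y\phi^0\circ X)=q$. We set $\cU(Y)q=\nabla\phi^0\circ X$.

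\begin{coro}\label{vel}
For $r-1\le m\le r$, the map $\cU(Y)$ is analytic in $Y\in\cH^r$, with values in the bounded operators on $\cH^m$. Moreover $\cU(0)q=(\cR q,q)$.
\end{coro}

\begin{proof}
For $m=r-1$, use $\cU=\cD^N(\Pi\cD^N_y)^{-1}$. This controls the mean of $U=\cU q$, and $\Pi U_y=q$. For $j\le d$, the identity $\partial_y\partial_j\phi^0=\partial_j\partial_y\phi^0$ gives $\Pi U_j=(\Pi\cD^N_y)^{-1}\Pi\cD^D_jU_y$, which is bounded in $\cH^m$.
\end{proof}

\subsection{The source term.}
The function $\phi^b=|D|^{-1}\sinh(y|D|)\fb$, whose zero mode is $y\hat\fb(0)$, is harmonic for $|y|<h$, and $\partial_y\phi^b=b$ on the bottom. Put $|b|=\|\fb\|_{\sigma+\delta,r+1}$. If $\|Y\|_r\le c\min(1,\delta)$, then
\begin{equation}\label{phib}
\|\phi^b\circ X-\zeta\fb\|_r\le C\|Y\|_r^2|b|,\qquad \|\nabla\phi^b\circ X-(0,\fb)\|_r\le C\|Y\|_r|b|,
\end{equation}
with $c,C$ independent of $\delta$. To see this, expand $\phi^b$ and $\nabla\phi^b$ in Taylor series at $(\alpha,0)$. The terms of degree $n$ are bounded by $(C\|Y\|_r)^n/n!$ times $\||D|^{n-1}\fb\|_r$ and $\||D|^n\fb\|_r$ respectively. By \eqref{cauchy} both series converge geometrically.

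\section{Reformulation of the equations}\label{S3}

\subsection{The moving coordinates.}
Our unknown is
\[
u=\zeta+i\omega(D)^{-1}q,
\]
where $\zeta,q$ are real and $q$ has mean zero. Such functions form a real vector space. Multilinear maps and scalar products are understood over $\xR$. We put $L=-i\omega(D)$.

We parametrize the surface by $Y=(\beta,\zeta)$, where
\[
\beta=\chi(t)\Gamma(u),\qquad \chi(t)=\min(t,1),\qquad \Gamma(u)=\cR\zeta+\Theta(u,u).
\]
Here $\Theta$ is a fixed symmetric bilinear map into real vector fields, which commutes with translations and involves finitely many Fourier modes. Constants may depend on it. We take $\Theta=0$, except in the proof of Theorem \ref{T2}(ii).

Let $U^0=\cU(Y)q$, $U^b=\nabla\phi^b\circ X$ and $U=U^0+U^b$. Write $\cD^j,\cP^j$ for the operators of type $N$ if $j\le d$, and of type $D$ if $j=d+1$. Define
\begin{align}
\cG&=U_y+i\omega(D)^{-1}\Big[-\cD^N_y\big(\zeta+(\partial_t\phi^b)\circ X\big)+\sum_{j=1}^{d+1}\big(\cP^j_yU_j-U_j\cD^j_yU^b_j\big)\Big],\label{G}\\
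\cT_Wu&=W\cdot\nabla\zeta+i\omega(D)^{-1}(W\cdot\nabla q).\notag
\end{align}
For $m>d/2$ we have $\|\cT_Wu\|_m\le C\|W\|_m\|u\|_{m+1}$. The vector field $W$ is defined by
\begin{equation}\label{W}
W+\chi\big(W\cdot\nabla\Gamma(u)-\Gamma'(u)\cT_Wu\big)=U_x-\chi\,\Gamma'(u)\cG-\chi'\,\Gamma(u).
\end{equation}
If $\Theta=0$, the bracket on the left is $[W\cdot\nabla,\cR]\zeta$. The symbol of $\cR$ satisfies
\[
|\xi|\,|\cR(\xi+k)-\cR(\xi)|\le C\min(|\xi|,|k|).
\]
So, for any $\Theta$, the bracket is bounded in $\cH^{r-1/2}$ by $C\|u\|_r\|W\|_{r-1/2}$. For small $u$, a Neumann series therefore solves \eqref{W} in $\cH^{r-1/2}$. The new equation is
\begin{equation}\label{eq}
\partial_tu+\cT_Wu=\cG .
\end{equation}

\begin{lemm}\label{equiv}
Let $u$ be a small solution of \eqref{eq}, Lipschitz in time with values in $\cH^{\sigma,r}$ for some $\sigma>0$. For a suitable choice of the additive constant in $\phi^0(t)$, the surface $X$ and the potential $\phi=\phi^0+\phi^b$ solve the water waves equations. Moreover $U=(V,B)\circ(\mathrm{id}+\beta)$.
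\end{lemm}

\begin{proof}
Put $D_t=\partial_t+W\cdot\nabla$. The real part of \eqref{eq} and \eqref{W} say that
\begin{equation}\label{kin}
D_tX=U=\nabla\phi\circ X .
\end{equation}
Since $W\cdot\nabla X$ is tangent to the surface, this is the kinematic condition. By the chain rule,
\[
D_tU^0_y=\cD^N_y\big((\partial_t\phi^0)\circ X\big)+\sum_jU_j\cD^j_yU^0_j .
\]
The bracket in \eqref{G} equals $-\cD^N_y(\zeta+(\partial_t\phi^b)\circ X+\frac12|U|^2)+\sum_jU_j\cD^j_yU^0_j$. Hence the imaginary part of \eqref{eq} reads
\[
\Pi\cD^N_y\Big[\big(\partial_t\phi+\tfrac12|\nabla\phi|^2+y\big)\circ X\Big]=0 .
\]
The function in brackets thus depends only on $t$, and it can be absorbed in $\phi^0$. This gives Bernoulli's condition, which is the second equation of \eqref{WW}.
\end{proof}

\subsection{Expansion of the nonlinearity.}
Let $S(u,f)=-i\omega(D)(f\RE u)$.

\begin{prop}\label{exp}
Let $r>2+d/2$. Assume that $\|u\|_r$, $|b|$ and $|\partial_tb|$ are at most $\rho\le c\min(1,\delta)$, and put $\mu=\rho^2+|b|+\rho\mathbf 1_{t<1}$. Then
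\begin{gather*}
\cG=Lu+Q(u,u)+S(u,\partial_t\fb)+\fb+\cC,\\
\|\cC\|_{r-\mez}\le C\mu\rho,\qquad \|W\|_{r-\mez}\le C\mu ,
\end{gather*}
and for $t>1$ we have $\|W-\cW(u,u)\|_{r-1/2}\le C(\rho^3+|b|)$. Here $Q$ and $\cW$ are symmetric bilinear maps, bounded from $\cH^m\times\cH^m$ to $\cH^{m-1/2}$ for every $m>2+d/2$, and $Q$ does not depend on $\Theta$. For $t>1$, with constants which now depend on $\delta$,
\begin{equation}\label{grad}
\|\nabla\cC\|_{r-\mez}\le C\mu(\|\nabla u\|_r+\rho),\qquad \|\nabla W\|_{r-\mez}\le C\rho\|\nabla u\|_r+C\mu .
\end{equation}
\end{prop}

\begin{proof}
We have $Y\in\cH^r$ and $q\in\cH^{r-1/2}$. By Section \ref{S2}, $U\in\cH^{r-1/2}$ and the bracket in \eqref{G} belongs to $\cH^{r-1}$. So, when $b\equiv0$, $\cG$ and $W$ are analytic from $\cH^r$ to $\cH^{r-1/2}$. The linear part of $\cG$ is $L$. For $t>1$ the linear part of $W$ vanishes, because $\cU(0)q=(\cR q,q)$. Let $Q$ and $\cW$ be the quadratic parts for $t>1$. The terms containing $b$ are estimated by \eqref{phib}, and $S$ comes from the term $\zeta\partial_t\fb$ in $(\partial_t\phi^b)\circ X$.

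For fixed $\delta$, the maps $\cC$ and $W$ are analytic in $(u,\fb,\partial_t\fb)\in\cH^{\sigma,r}\times(\cH^{\sigma+\delta/2,r+1})^2$. They commute with translations. Hence their derivatives in $\alpha_j$ are their differentials applied to $\partial_j(u,\fb,\partial_t\fb)$. The terms of degree two in $\cC$, and of degree one in $W$, all contain a factor $\fb$. This gives \eqref{grad}.
\end{proof}

\subsection{The quadratic terms.}
Expand $Q$ in monomials in the $\hat u(\xi)$ and their conjugates. In $Q^t(u,w)=e^{-tL}Q(e^{tL}u,e^{tL}w)$, each monomial is multiplied by $e^{it\Omega}$, with a phase $\Omega=\omega(\xi)\pm\omega(\xi_1)\pm\omega(\xi_2)$. The monomial is \emph{resonant} if $\Omega=0$. By Lemma \ref{three}, this requires one of the three frequencies to vanish, and otherwise $|\Omega|\ge c$. Let $Q_0$ be the resonant part of $Q$. Let $\cB$ be obtained from $Q-Q_0$ by dividing each monomial by $i\Omega$, so that
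\begin{equation}\label{hom}
\cB(Lu,w)+\cB(u,Lw)-L\cB(u,w)=Q(u,w)-Q_0(u,w).
\end{equation}

\begin{lemm}\label{quad}
Let $F$ be one of $Q,Q_0,\cB$.

{\rm(i)} For $m>2+d/2$ and $\theta>0$,
\[
\|F(u,w)\|_{m-\mez}\le C\|u\|_m\|w\|_m,\qquad \|F(u,u)\|_{m+\theta-\mez}\le C\|u\|_m\|u\|_{m+\theta}.
\]

{\rm(ii)} $Q_0(u,u)=i\hat u(0)\,a(D)u$, where the symbol $a$ is real and $a(0)=0$.

{\rm(iii)} If $u=\Pi_Ju$ and $w$ has mean zero, then
\[
\Pi F(u,w)=\sum_{|k|\le J}e^{ik\cdot\alpha}\big(p_k(D)w+p'_k(D)\bar w\big).
\]
The symbols $p_k,p_k'$ are of order $1/2$, with seminorms at most $C_J\|u\|_{L^2}$. For $F=\cB$ the symbols $p'_k$ are of order $0$.
\end{lemm}

\begin{proof}
(i) We use a classical device of Bohr. Take an even real Schwartz function $\varphi$ on $\xR$, of integral one, with spectrum in $(-c,c)$. The function $k(t)=\int_{-\infty}^t\varphi-\mathbf 1_{t>0}$ is odd and integrable, and
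\[
Q_0=\int\varphi(t)Q^t\,dt,\qquad \cB=\int k(t)Q^t\,dt .
\]
As $e^{tL}$ is an isometry, the first bound passes from $Q$ to $Q_0$ and $\cB$. With $u_j=\Pi_{2^j}u$, write
\[
F(u,u)=F(u_0,u_0)+\sum_{j\ge0}F(u_{j+1}-u_j,u_{j+1}+u_j).
\]
The $j$-th term has spectrum in $|\xi|\le2^{j+2}$. Its norm in $\cH^{m-1/2}$ is at most $Cc_j2^{-j\theta}\|u\|_m\|u\|_{m+\theta}$, with $\sum c_j^2\le1$. Since $\theta>0$, summation gives the second bound.

(ii) For $b=0$ and $\Theta=0$, the map $\cG$ commutes with $\alpha\mapsto-\alpha$, and $\cG(\bar u)=-\overline{\cG(u)}$. So it anticommutes with conjugation of the Fourier coefficients, and all the coefficients of $Q$ are purely imaginary. The only resonant monomial with output $\xi\ne0$ is $\hat u(0)\hat u(\xi)$. Those with output $0$ are the $|\hat u(\xi)|^2$. Their coefficients vanish, because the mean of $\cG$ is real.

(iii) Let $f$ be a trigonometric polynomial and $\phi_1$ its Neumann extension in the flat strip, which is entire. Expanding the identity $\cD^N(Y)(\phi_1\circ X)=\nabla\phi_1\circ X$, we find that the part of $\cD^N(Y)f$ linear in $Y$ is
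\[
(Y\cdot\nabla)\nabla\phi_1|_{y=0}-\cD^N(0)\big(Y\cdot\nabla\phi_1|_{y=0}\big).
\]
So $\Pi Q(u,w)$ is a finite sum of terms $M_0(M_1u^\pm\,M_2w^\pm)$, where $u^+=u$ and $u^-=\bar u$. The $M_i$ are Fourier multipliers whose symbols are smooth and homogeneous, up to exponentially decaying terms. For $u$ a single exponential, $p_k$ and $p_k'$ thus have asymptotic expansions in homogeneous functions. By (i) they are $O(|\xi|^{1/2})$ on $\xZ^d$. Hence their terms of degree greater than $1/2$ vanish in rational directions, and so identically.

To pass to $\cB$, we divide the terms of $p_k$, $k\ne0$, by $\omega(\xi+k)-\omega(\xi)\pm\omega(k)$, and those of $p_k'$ by $\omega(\xi+k)+\omega(\xi)\pm\omega(k)$. These symbols are elliptic of order $0$ and $1/2$ respectively.
\end{proof}

We next compute the Stokes drift.

\begin{lemm}\label{drift}
Let $\Theta=0$ and let $u$ be a trigonometric polynomial. Denote by $f_k$ its part with frequencies $|\xi|=k$. The time average of $\cW(e^{tL}u,e^{tL}u)$ is
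\[
\overline\cW(u)=\sum_{k>0}\frac{\omega(k)}2\IM\Big(\bar f_k\nabla f_k+\omega(k)^{-4}\sum_{j=1}^d\partial_j\bar f_k\,\nabla\partial_jf_k\Big).
\]
For general $\Theta$, the term $-2\Theta(u,Lu)$ is added to $\cW(u,u)$.
\end{lemm}

\begin{proof}
The last claim is read from \eqref{W}. Let $\Theta=0$, and let $\phi_1$ be the flat Neumann potential with $\partial_y\phi_1|_{y=0}=q$. We expand $\cU(Y)\Pi(\partial_y\phi_1\circ X)=\nabla\phi_1\circ X$, and use $\cU_x(0)=\cR\,\cU_y(0)$. This gives
\[
\cW(u,u)=Z_x-\cR Z_y,\qquad Z=(Y\cdot\nabla)\nabla\phi_1|_{y=0},\qquad Y=(\cR\zeta,\zeta).
\]
Products of terms with different $k$ have zero average, so we may take $u=f_k$. Put $F=f_k(x)c(y)$, where $c(y)=\cosh(k(y+h))/(k\sinh kh)$. Along the linear flow, with $\omega=\omega(k)$,
\[
Y=\RE(e^{-i\omega t}\nabla F)|_{y=0},\qquad \phi_1=\RE(-i\omega e^{-i\omega t}F).
\]
So the average of $Z$ is $\frac\omega2\IM\big((\nabla\bar F\cdot\nabla)\nabla F\big)|_{y=0}$. Its vertical component vanishes. We conclude using $c(0)=\omega^{-2}$ and $c'(0)=1$.
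\end{proof}

\section{Existence on a time interval of size $\eps^{-2}$}\label{S4}

From now on $r=s+\mez$, so that $r-\mez>2+d/2$.

\subsection{Approximate systems.}
At $t=0$ we have $\beta=0$. The data therefore correspond to $u_0=\eta_0+i\omega(D)^{-1}(B-U^b_y)|_{t=0}$, and $\|u_0\|_{\sigma_0,r}\le C\eps$. We consider the ordinary differential equations
\begin{equation}\label{gal}
\partial_tu=\Pi_n(\cG-\cT_Wu),\qquad u(0)=\Pi_nu_0 .
\end{equation}

\begin{prop}\label{short}
There are $M,K_1,c_*>0$ such that, for $K_*$ large, $\eps$ small and $n\ge n(\eps)$, the solution of \eqref{gal} exists and satisfies $\|u(t)\|_{\sigma_0-K_1\ell_\eps(t),r}\le M\eps$, as long as $t\le c_*\eps^{-2}$ and $K_1\ell_\eps(t)<\sigma_0$.
\end{prop}

\begin{proof}
Put $\rho=M\eps$ with $M\ge1$, and $\delta=K_*\eps$ with $K_*\ge M/c$. With $\mu$ as in Proposition \ref{exp}, we use the radius $\sigma(t)=\sigma_0-C_1\int_0^t\mu$. The constants $C,C_1$ below do not depend on $M$. Note that $\int_0^t\mu\le2M^2\ell_\eps(t)$. We work on an interval where $\sigma\ge0$ and $\|u\|_r\le\rho$. There
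\[
\partial_tu=Lu+\Pi_n(E+\fb+F),\qquad E=Q(u,u)+S(u,\partial_t\fb),\qquad F=\cC-\cT_Wu,
\]
and
\[
\|E\|_r\le C\rho\|u\|_{r+\mez},\qquad \|F\|_{r-\mez}\le C\mu\big(\|u\|_{r+\mez}+\rho\big).
\]

Let $N=(c_0/\rho)^2\le n$, and set
\[
\cN=\cB(u,u)+S(u,\fb),\qquad v=u-\Pi_N\cN .
\]
For $m\in\{r,r+\mez\}$ we have $\|\cN\|_{m-1/2}\le C\rho\|u\|_m$. So $\|v-u\|_m\le\mez\|u\|_m$ if $c_0$ is a small constant. The operator $\cN'w=2\cB(u,w)+S(w,\fb)$ satisfies
\[
\|\cN'w\|_{r-\mez}\le C\rho\|w\|_r,\qquad \|\Pi_N\cN'w\|_{r-\mez}\le N^{\mez}\|\cN'w\|_{r-1}\le C\|w\|_{r-\mez}.
\]
By \eqref{hom}, $\partial_tv=Lv+\Pi_NQ_0(u,u)+\Pi_n\fb+F_1$, where
\[
F_1=(\Pi_n-\Pi_N)E+\Pi_nF-\Pi_N\big(S(Lu,\fb)-LS(u,\fb)\big)-\Pi_N\cN'\Pi_n(E+\fb+F).
\]
The first term is bounded in $\cH^{r-1/2}$ by $N^{-1/2}\|E\|_r\le C\rho^2\|u\|_{r+1/2}$, and the third by $C|b|\|u\|_{r+1/2}$. In the last term we use the first bound on $\cN'$ for $E+\fb$, and the second for $F$. Thus $\|F_1\|_{r-1/2}\le C\mu(\|u\|_{r+1/2}+\rho)$. By Lemma \ref{quad}(ii),
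\[
|\langle\Pi_NQ_0(u,u),v\rangle_r|=|\langle\Pi_NQ_0(u,u),\cN\rangle_r|\le C\rho^2\|u\|_{r+\mez}^2 .
\]
Consequently, for a suitable $C_1$,
\[
\mez\frac d{dt}\|v\|_r^2\le(\dot\sigma+C_1\mu)\|v\|_{r+\mez}^2+C_1\mu\rho^2+|b|\,\|v\|_r .
\]
The first term on the right vanishes. Integrating, we get
\[
\|u(t)\|_r^2\le C\eps^2+C\eps\rho+CM^2\ell_\eps(t)\rho^2 .
\]
This is at most $\rho^2/2$ if we choose $M$ large, and then $c_*$ and $\eps$ small. A continuity argument concludes the proof, with $K_1=2C_1M^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}.}\label{limit}

\emph{Existence.} Take $K_*\ge K_1$. The solutions of \eqref{gal} and their time derivatives are bounded on $[0,t_1]$, in an analytic space of positive radius. By Ascoli's theorem a subsequence converges uniformly in every space of smaller radius. The limit solves \eqref{eq}, and it satisfies the bound of Proposition \ref{short} by Fatou's lemma.

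Lemma \ref{equiv} gives a solution of \eqref{WW}, with $(\eta,V,B)=(\zeta,U)\circ(\mathrm{id}+\beta)^{-1}$. Since $\|\beta\|_r\le C\eps\min(t,1)$, Lemma \ref{inv} shows that this composition costs at most $C\eps\min(t,1)$ of radius. As $\nabla\psi=V+B\nabla\eta$, we obtain \eqref{bound} after increasing $K_*$.

\emph{Uniqueness.} With $Y=(0,\eta)$ we have $(V,B)=\cD^N(Y)(\psi-\phi^b\circ X)+U^b$. Increase $K_*$ so that \eqref{phib} applies when $\|Y\|_r\le2C_*\eps$. On the set defined by \eqref{bound}, the vector field of \eqref{WW} is then Lipschitz from $\cH^{\sigma,r}$ to $\cH^{\sigma,r-1}$, uniformly for $0\le\sigma\le\sigma(t_1)$. The difference $w$ of two solutions satisfies
\[
\frac d{dt}\|w\|^2_{\tau(t),r-\mez}\le2(\dot\tau+C)\|w\|^2_{\tau(t),r}
\]
for any radius $\tau(t)$ in this range. Taking $\dot\tau=-C$, we find that $w$ vanishes on successive intervals of length $\sigma(t_1)/C$. \qed

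\section{Existence on longer time intervals}\label{S5}

Fix $T>0$ and $0<\sigma_1<\sigma_0$. In this section $|b|=\|\fb\|_{\sigma_0,r+1}$. This quantity controls all the norms of $\fb$ of smaller radius. For $\sigma\le\sigma_1$ we may thus use Proposition \ref{exp} with a fixed $\delta$ and any index. For any $\Theta$, Proposition \ref{short} applied with the radius $(\sigma_0+\sigma_1)/2$ shows that $\|u(t)\|_{\sigma_1,r+1}\le C\eps$ for $t\le1$.

\subsection{High frequency estimates.}
Let $\cK$ be a bounded subset of $\cH^{\sigma_0,0}$, and put
\[
\lambda_\cK=\sup_{f\in\cK}\sum_{k\in\xZ^d}|k|e^{\sigma_1|k|}\big|\widehat{\cW(f,f)}(k)\big|<\infty .
\]

\begin{prop}\label{high}
Let $\lambda>\lambda_\cK$. There are $\nu\in(0,1)$ and $M_1,K_2>0$ such that the following holds for $\eps$ small and $n\ge n(\eps)$. Define $\sigma(t)$ by
\[
\dot\sigma=-\lambda\eps^2\sigma-K_2|b|,\qquad\sigma(1)=\sigma_1 .
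\]
Let $t_1\le T\eps^{-2}$, and assume that on $[1,t_1]$ the solution of \eqref{gal} satisfies
\begin{equation}\label{near}
\inf_{f\in\cK}\|u(t)-\eps f\|_{\sigma(t),r+\mez}\le\nu\eps .
\end{equation}
Then $\|u(t)\|_{\sigma(t),r+1}\le M_1\eps$ on $[1,t_1]$.
\end{prop}

\begin{proof}
We shall choose a large number $R$, then $\nu$, then $K_2$, and finally $\eps$. Constants $C$ are independent of all of these, while constants $C'$ may depend on $R$ and $\nu$. Note that
\begin{equation}\label{siglow}
\sigma(t)\ge\sigma_1e^{-\lambda\eps^2t}-K_2\eps\ge\tfrac12\sigma_1e^{-\lambda T}.
\end{equation}
By \eqref{near}, $\|u\|_{r+1/2}\le C\eps$. By continuity we may also assume $\|u\|_{r+1}\le1$.

Choose $J=J(\nu)$ such that $u'=\Pi_Ju$ and $u''=u-u'$ satisfy $\|u''\|_{r+1/2}\le2\nu\eps$. The field $W'=\cW(u',u')$ is a trigonometric polynomial, and
\begin{equation}\label{Wp}
\|W-W'\|_{r-\mez}\le C(\nu\eps^2+|b|),\qquad \sum_k|k|e^{\sigma|k|}|\widehat{W'}(k)|\le(\lambda_\cK+C\nu)\eps^2 .
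\end{equation}
By Proposition \ref{exp} and Lemma \ref{quad}(i), $E=\partial_tu-Lu$ satisfies
\begin{equation}\label{E}
\|E\|_r\le C(\eps^2+|b|),\qquad \|E-\Pi_n\fb\|_{r+\mez}\le C\eps\big(\|u\|_{r+\tdm}+\eps\big).
\end{equation}

In an equation for an unknown $w$, a \emph{$\theta$-remainder} is the sum of a term bounded by $C'|b|$ in $\cH^r$ and of a term bounded in $\cH^{r-1/2}$ by
\[
(\theta\eps^2+C'|b|)\|w\|_{r+\mez}+C'\eps^2\|w\|_r+C'\eps(\eps^2+|b|).
\]
We put $N_1=\nu^{-1}\eps^{-2}$ and $N_2=R^2\eps^{-2}$, and we take $n\ge N_1+3N_2$.

\medskip\noindent\textbf{Step 1: The source term.}
Let $\Sigma=\Pi_{N_1}S(\cdot,\fb)$. It depends only on the real part of its argument and takes imaginary values, so $\Sigma^2=0$. Its norm is at most $C|b|$ from $\cH^m$ to $\cH^{m-1/2}$, and at most $C'|b|/\eps\le C'$ on $\cH^m$. Put $\tilde u=u-\Sigma u$ and $w=\nabla\tilde u$. Then $u=\tilde u+\Sigma\tilde u$, and
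\[
\partial_t\tilde u-L\tilde u=\Pi_n\big(Q(u,u)-\cT_Wu+\cC+\fb\big)+(\Pi_n-\Pi_{N_1})S(u,\partial_t\fb)-\Sigma E-[\Sigma,L]u .
\]
By \eqref{E}, the last three terms are bounded in $\cH^{r+1/2}$ by $(C\sqrt\nu\,\eps^2+C'|b|)(\|u\|_{r+3/2}+\eps)$.

We take the gradient of this equation. By \eqref{grad}, $\nabla\cC$ and $\cT_{\nabla W}u$ are remainders. In $2Q(u,\nabla u)-\cT_W\nabla u$ we replace $\nabla u$ by $w$; the error is a remainder, by the two bounds on $\Sigma$. We then replace $\cT_W$ by $W'\cdot\nabla$. This is allowed by \eqref{Wp}, and because $\cT_{W'}-W'\cdot\nabla$ is of order $0$ with norm at most $C'\eps^2$. We obtain
\[
\partial_tw=Lw+P(A-W'\cdot\nabla)w+(C\sqrt\nu\text{-remainder}),
\]
where $P=\Pi\Pi_n$ and $A=2\Pi Q(u,\cdot)$. All operators now act componentwise on functions of mean zero.

\medskip\noindent\textbf{Step 2: Reduction to a complex-linear operator.}
Let $A_2$ be the complex-linear part of $2\Pi Q(u',\cdot)$, and let $A_1=A-A_2$. Define $\cB_2$ and $\cB_1$ in the same way from $2\Pi\cB(u,\cdot)$. These four operators have norm at most $C\eps$ from $\cH^m$ to $\cH^{m-1/2}$, for $|m-r|\le\mez$. Put $A_0=i\hat u(0)a(D)$. Since $L$ is complex-linear, \eqref{hom} and \eqref{E} give
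\begin{equation}\label{hom2}
\partial_t\cB_1-[L,\cB_1]=A_1,\qquad \partial_t\cB_2-[L,\cB_2]=A_2-A_0,
\end{equation}
up to operators of norm at most $C(\eps^2+|b|)$ from $\cH^r$ to $\cH^{r-1/2}$.

The operator $\cB_1$ is the sum of two terms. The first is the antilinear part of $2\Pi\cB(u',\cdot)$. By Lemma \ref{quad}(iii) it has order $0$ and norm at most $C'\eps$. The second is $2\Pi\cB(u'',\cdot)$, which has order $1/2$ and norm at most $C\nu\eps$. So $Z_1=\Pi_{N_1}\cB_1$ has norm at most $C\sqrt\nu\le\mez$ on $\cH^m$, for $|m-r|\le\mez$.

Put $w_1=w-Z_1w$. By \eqref{hom2}, the term $A_1w$ is replaced by $(\Pi_n-\Pi_{N_1})A_1w$, which is a $C\sqrt\nu$-remainder. The products of $Z_1$ with $A$ or $A_2$, in either order, give $C\nu$-remainders. Its products with $W'\cdot\nabla$ give $C\sqrt\nu$-remainders. Hence
\[
\partial_tw_1=Lw_1+P(A_2-W'\cdot\nabla)w_1+(C\sqrt\nu\text{-remainder}).
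\]

\medskip\noindent\textbf{Step 3: The term of order $1/2$.}
Let $\vartheta$ be a smooth cut-off, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
\[
Z_2=\cB_2\,\vartheta(D/N_2),\qquad \tilde A=(A_2-A_0)\vartheta(D/N_2),\qquad w_2=e^{-Z_2}w_1 .
\]
The operator $Z_2$ commutes with $\Pi_n$, and it has norm at most $CR$ on $\cH^m$ for $|m-r|\le\mez$. By \eqref{hom2} and the formula for the derivative of an exponential,
\[
\partial_tw_2-Lw_2=e^{-Z_2}P(A_2-W'\cdot\nabla)e^{Z_2}w_2-\int_0^1e^{-\tau Z_2}\tilde Ae^{\tau Z_2}w_2\,d\tau,
\]
up to a $Ce^{CR}\sqrt\nu$-remainder.

Let $F$ be one of $A_2$, $\tilde A$ and $\Pi W'\cdot\nabla$. Both $F$ and $Z_2$ are finite sums of scalar operators $e^{ik\cdot\alpha}p(D)$, and the symbols $\vartheta(\xi/N_2)$ are uniformly of order $0$. So their commutator gains one derivative, and $[F,Z_2]$ has norm at most $C'\eps^2$ from $\cH^r$ to $\cH^{r-1/2}$. The same bound holds for
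\[
e^{-\tau Z_2}Fe^{\tau Z_2}-F=\int_0^\tau e^{-\tau'Z_2}[F,Z_2]e^{\tau'Z_2}\,d\tau' .
\]
Finally, $A_2-A_0-\tilde A$ has norm at most $C\eps N_2^{-1/2}=C\eps^2/R$ from $\cH^{r+1/2}$ to $\cH^{r-1/2}$. Therefore
\[
\partial_tw_2=Lw_2+P(A_0-W'\cdot\nabla)w_2+(\theta\text{-remainder}),\qquad \theta=C\big(R^{-1}+e^{CR}\sqrt\nu\big).
\]

\medskip\noindent\textbf{Step 4: The energy estimate.}
The multipliers $L$ and $A_0$ are skew-adjoint. We treat the transport term as in \cite{LO}. The weight $m(\xi)=e^{\sigma\langle\xi\rangle}\langle\xi\rangle^r$ satisfies
\[
|m(\xi+k)/m(\xi)-1|\le\sigma|k|e^{\sigma|k|}+C_k\langle\xi\rangle^{-1}.
\]
Commuting $m(D)$ with $W'$, integrating by parts and using \eqref{Wp}, we get
\[
|\langle W'\cdot\nabla w_2,w_2\rangle_r|\le(\lambda_\cK+C\nu)\eps^2\sigma\|w_2\|_{r+\mez}^2+C'\eps^2\|w_2\|_r^2 .
\]
In the resulting bound for $\mez\frac d{dt}\|w_2\|_r^2$, the coefficient of $\|w_2\|^2_{r+1/2}$ is
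\[
-\big((\lambda-\lambda_\cK-C\nu)\sigma-\theta\big)\eps^2-(K_2-C')|b| .
\]
By \eqref{siglow}, we can choose $R$, $\nu$ and $K_2$ so that this is at most $-c(\eps^2+|b|)$, for some $c>0$. Young's inequality then gives
\[
\frac d{dt}\|w_2\|_r^2\le C'\eps^2\big(\|w_2\|_r^2+\eps^2\big)+C'|b|\big(\|w_2\|_r+\eps^2\big).
\]
Since $\eps^2t\le T$ and $\int|b|\le\eps$, Gronwall's lemma yields $\|w_2\|_r\le C'e^{C'T}\eps$. Undoing the three changes of unknown proves the proposition.
\end{proof}

\subsection{Low frequency estimates.}
Here we use the Eulerian unknown $z=\eta+i\omega(D)\psi$. For $b=0$, system \eqref{WW} is Hamiltonian \cite{Za}, with canonical variables $(\eta,\psi)$ and
\[
H=\mez\int\big(\eta^2+\psi\,G(\eta)(\psi,0)\big)\,dx=H_2+H_3+H_4+\cdots,\qquad H_2=\mez\int|z|^2dx .
\]
The mean $\hat z(0)$ enters as a parameter. We write $X_F$ for the Hamiltonian vector field of $F$. By Proposition \ref{ell} with $\sigma=0$, $X_H$ is analytic on high Sobolev spaces, with a fixed loss of derivatives. In particular the coefficients of each $H_j$ grow at most polynomially in the frequencies.

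A monomial is resonant if it is invariant under $e^{tL}$. Let $F_3$ be the cubic Hamiltonian, without resonant monomials, whose formal time-one flow removes the nonresonant part of $H_3$. By Lemma \ref{three} its coefficients grow at most polynomially. Let $\tilde H_4$ be the quartic part of the transformed Hamiltonian, and set
\[
H^\sharp=H_2+H_3^{\rm res}+\tilde H_4^{\rm res}.
\]
Like $H$, it is invariant under the isometries of $\xT^d$. By Lemma \ref{three}, its monomials are $\hat z(0)^j|\hat z(\xi)|^2$ and $\hat z(\xi_1)\hat z(\xi_2)\overline{\hat z(\xi_3)\hat z(\xi_4)}$, where
\begin{equation}\label{four}
\xi_i\ne0,\qquad \xi_1+\xi_2=\xi_3+\xi_4,\qquad \omega(\xi_1)+\omega(\xi_2)=\omega(\xi_3)+\omega(\xi_4).
\end{equation}
The form $I_\varphi(z)=\sum\varphi(\xi)|\hat z(\xi)|^2$ is a first integral of $X_{H^\sharp}$ as soon as \eqref{four} implies the same relation for $\varphi\omega$ in place of $\omega$. This holds for $\varphi=1$, and for $\varphi=1/\omega$ with any value at $\xi=0$. By Lemma \ref{finite}, it also holds for every radial $\varphi$ which is constant on $\langle\xi\rangle\le J_*$.

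\begin{lemm}\label{low}
Fix constants $C_k$. Consider solutions of \eqref{WW} on intervals $[0,t_1]\subset[0,T\eps^{-2}]$, satisfying \eqref{data} and $\|z\|_{H^k}\le C_k\eps$ for all $k$. Uniformly over these solutions, there is $\tilde z=z+O(\eps^2)$ such that
\begin{equation}\label{avg}
\partial_t\tilde z=X_{H^\sharp}(\tilde z)+\fb+e,\qquad \int_0^{t_1}\|e\|_{L^2}\,dt=o(\eps).
\end{equation}
Moreover, for each fixed $J$ we have $\|\Pi_Jz(t)\|_{\sigma_0,0}\le M_0\eps+o(\eps)$, where $M_0$ is independent of $J$, $T$ and the $C_k$.
\end{lemm}

\begin{proof}
By \eqref{phib}, $\partial_tz=X_H(z)+\fb+O(\eps|b|)$ in every Sobolev norm. Let $F_4$ remove the finitely many nonresonant monomials of $\tilde H_4$ whose frequencies are at most $J'$. Let $z\mapsto\tilde z$ be the Taylor polynomial of degree three of the formal change of variables generated by $F_3$ and $F_4$. It conjugates the vector fields up to terms of degree four, and all the maps involved lose finitely many derivatives. The remaining nonresonant monomials contain a frequency greater than $J'$. Hence the equation in \eqref{avg} holds with
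\[
\|e\|_{L^2}\le C_{J'}(\eps^4+\eps|b|)+C\eps^3/J' .
\]
We let $J'$ tend to infinity slowly as $\eps\to0$.

For the last claim, take $J\ge J_*$ and $\varphi(\xi)=e^{2\sigma_0\max(\langle\xi\rangle,J_*)}\mathbf 1_{\langle\xi\rangle\le J}$. Then $\frac d{dt}I_\varphi(\tilde z)^{1/2}\le I_\varphi(\fb+e)^{1/2}$. It remains to integrate, since $\|z(0)\|_{\sigma_0,0}+\int\|\fb\|_{\sigma_0,0}\,dt\le C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}.}
Let $\cK$ be the ball of radius $M_0+1$ in $\cH^{\sigma_0,0}$. It does not depend on $T$ or $\Theta$. Let $\lambda>\lambda_\cK$, take $\nu,M_1$ from Proposition \ref{high}, and fix $J$ with $M_1J^{-1/2}<\nu$.

Let $u_n$ solve \eqref{gal}. We claim that, for $\eps$ small and $n$ large, \eqref{near} holds strictly on $[1,T\eps^{-2}]$. Otherwise, for infinitely many $n$, there is a first time $t_n$ at which the strict inequality fails. Up to this time $\|u_n\|_{\sigma(t),r+1}\le M_1\eps$; increasing $M_1$ beforehand covers the case $t_n=1$. Along a subsequence, $t_n\to t_*$ and $u_n$ converges to a solution $u$ of \eqref{eq} on $[0,t_*]$.

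By \eqref{siglow}, the corresponding water wave satisfies the assumptions of Lemma \ref{low}, with constants $C_k$ independent of $\eps$. Moreover $\zeta=\eta+O(\eps^2)$ and $q=\omega(D)^2\psi+O(\eps^2)$, by Section \ref{S2}. Thus $u=z+O(\eps^2)$ in all Sobolev norms. If $\eps$ is small enough, it follows that $\Pi_Ju_n(t_n)\in\eps\cK$ for large $n$. But
\[
\|(1-\Pi_J)u_n(t_n)\|_{\sigma(t_n),r+\mez}\le M_1J^{-\mez}\eps<\nu\eps ,
\]
which contradicts the definition of $t_n$.

We now pass to the limit and return to Eulerian coordinates as in Section \ref{limit}. By \eqref{near} and \eqref{siglow}, we obtain a solution on $[0,T\eps^{-2}]$, unique by the same argument. It satisfies \eqref{bound} with the radius $\sigma_1e^{-\lambda\eps^2t}-O(\eps)$, and with a constant $C_*$ independent of $T$.

To prove (i), take $\Theta=0$, $\sigma_1=\sigma_0/2$ and $\lambda=\lambda_\cK+1$. The radius is then at least $\frac14\sigma_0e^{-\lambda\eps^2t}$. Fix a small $c_1>0$. If $K$ is large, this radius exceeds $\sigma_0e^{-K\ell_\eps(t)}$ for $\eps^2t\ge c_1$, and so does the radius in Theorem \ref{T1} for $\eps^2t\le c_1$.

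To prove (ii), take $\sigma_1\in(\sigma',\sigma_0)$ and $\lambda>0$ such that $\sigma_1e^{-\lambda T}>\sigma'$. It suffices to find $\Theta$ such that $\lambda_\cK<\lambda$. Let $\cW^0$ be the map $\cW$ for $\Theta=0$. Dividing finitely many oscillating monomials by their time frequencies, we find $\Theta$ with
\[
2\Theta(u,Lu)=\cW^0(\Pi_{J_1}u,\Pi_{J_1}u)-\overline\cW(\Pi_{J_1}u).
\]
By Lemma \ref{drift},
\[
\cW(u,u)=\overline\cW(\Pi_{J_1}u)+\big[\cW^0(u,u)-\cW^0(\Pi_{J_1}u,\Pi_{J_1}u)\big].
\]
When $d=1$ we have $f_k''=-k^2f_k$, so $\IM(\bar f_kf_k')$ and $\IM(\bar f'_kf_k'')$ are constant. The first term therefore does not contribute to $\lambda_\cK$. The bracket tends to zero in $\cH^{\sigma_1,r}$ as $J_1\to\infty$, uniformly on $\cK$. \qed

\section{Optimality}\label{S6}

Let $b=0$, and let $\mathcal O$ be the open ball of radius $c\eps$ in $(\cH^{\sigma_0,s+1})^2$. For small $c$, data in $\mathcal O$ satisfy \eqref{data}, by Proposition \ref{ell}. By Theorem \ref{T2} their solutions exist on $[0,T\eps^{-2}]$, and are uniformly bounded there in every Sobolev norm.

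\subsection{An upper bound for generic data.}
Let $\kappa_t$ be the flow of $V$ on $\xT^d$, and put $\Lambda(t)=\sup_x\|D\kappa_t(x)^{-1}\|$.

\begin{prop}\label{generic}
For each $t_0\in[0,T\eps^{-2}]$, the inequality $\rad(t_0)\le\sigma_0/\Lambda(t_0)$ holds for a residual set of data in $\mathcal O$.
\end{prop}

\begin{proof}
Here $\eps$ and $T$ are fixed, and constants may depend on them.

\medskip\noindent\textbf{Step 1: Linearization.}
Fix a solution with data in $\mathcal O$. In the unknowns $\dot\eta$ and $\dot\theta=\dot\psi-B\dot\eta$, the linearized system is \cite{La}
\[
\partial_t\dot\eta+\cnx(V\dot\eta)=G(\eta)(\dot\theta,0),\qquad \partial_t\dot\theta+V\cdot\nabla\dot\theta+\mathfrak a\dot\eta=0,
\]
where $\mathfrak a=1+\partial_tB+V\cdot\nabla B\ge\mez$. For smooth $\eta$, the operator $G(\eta)(\cdot,0)$ is pseudodifferential of order one (see \cite{AM}), with principal symbol
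\[
p_G=\big((1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2\big)^{1/2}.
\]
Let $P(t)$ be a real self-adjoint quantization of $(p_G/\mathfrak a)^{1/2}$. We add a large constant to make it invertible. Put
\[
\mathcal A(\dot\eta,\dot\psi)=\dot\eta+iP(\dot\psi-B\dot\eta).
\]
This operator is of order $1/2$, and $\|\mathcal Aw\|_{L^2}\ge c\|w\|_{L^2}$. The function $v=\mathcal A(\dot\eta,\dot\psi)$ solves
\begin{equation}\label{lin}
\partial_tv+V\cdot\nabla v+R_1v+R_2\bar v=0,
\end{equation}
where $R_1$ has principal symbol $i(\mathfrak ap_G)^{1/2}$, and both its lower order part and $R_2$ are pseudodifferential of order $0$. So \eqref{lin} is well posed in every $H^k$, in both directions of time.

Let $w$ be the difference between another solution with data in $\mathcal O$ and the given one. Then $\mathcal Aw$ solves \eqref{lin} with a source bounded in $L^2$ by $C\|w\|_{H^r}^2$. By interpolation with the uniform bound in $H^{4r}$, this is at most $C\|\mathcal Aw\|_{L^2}^{3/2}$. If $v$ solves \eqref{lin} with $v(0)=\mathcal Aw(0)$ small, Gronwall's lemma gives
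\begin{equation}\label{nl}
\|\mathcal Aw(t)-v(t)\|_{L^2}\le C\|v(0)\|_{L^2}^{3/2}.
\end{equation}
In particular the solution depends continuously on the data, in all Sobolev norms.

\medskip\noindent\textbf{Step 2: A wave packet.}
Let $0<\Lambda_1<\Lambda_2<\Lambda_3<\Lambda(t_0)$. Choose $x_0$ and $\xi_0\in\xZ^d$ with $|D\kappa_{t_0}(x_0)^{-T}\xi_0|>\Lambda_3|\xi_0|$. Let $\vartheta$ be a smooth radial cut-off, equal to $1$ for $|\xi|\le\Lambda_2|\xi_0|$ and to $0$ for $|\xi|\ge\Lambda_3|\xi_0|$. Let $p(t,x,\xi)$ be constant along the curves $(\kappa_t(x),D\kappa_t(x)^{-T}\xi)$, with $p(t_0,x,\xi)=\vartheta(\xi)$. Then $p(0,x,\pm\xi_0)=0$ for $x$ near $x_0$.

The operators $p_n(t)=p(t,x,D/n)$ are uniformly of order $0$. They commute with complex conjugation, since $p$ is real and even in $\xi$. By the choice of $p$, their commutators with the operator in \eqref{lin} are uniformly of order $-1/2$. Therefore
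\[
\|\vartheta(D/n)v(t_0)\|_{L^2}\le C\|p_n(0)v(0)\|_{L^2}+C\|v(0)\|_{H^{-1/2}},\qquad \|v(t_0)\|_{L^2}\ge c\|v(0)\|_{L^2}.
\]
Let $\varphi$ be a real trigonometric polynomial with $\|\varphi\|_{L^2}=1$. Let $v_n$ solve \eqref{lin} with $v_n(0)=\mathcal A(0,\varphi\cos(n\xi_0\cdot x))$. For large $n$,
\[
\|v_n(0)\|_{L^2}\asymp n^{\mez},\quad \|v_n(0)\|_{H^{-1/2}}=O(1),\quad \|p_n(0)v_n(0)\|_{L^2}\le Cn^{\mez}\|p(0,\cdot,\xi_0)\varphi\|_{L^2}+O(1).
\]
We fix $\varphi$ sufficiently concentrated near $x_0$. Then, for large $n$,
\begin{equation}\label{packet}
\|(1-\vartheta(D/n))v_n(t_0)\|_{L^2}\ge cn^{\mez}.
\end{equation}

\medskip\noindent\textbf{Step 3: Baire's argument.}
The set $F_{M,\tau}$ of data in $\mathcal O$ with $\|(\eta,\psi)(t_0)\|_{\tau,0}\le M$ is closed in $\mathcal O$, by Fatou's lemma. Assume that our datum lies in its interior. Add to $\psi_0$ the function $\delta_n\varphi\cos(n\xi_0\cdot x)$, where $\delta_n=n^{-s-2}e^{-\sigma_0n|\xi_0|}$. This perturbation tends to zero in $\cH^{\sigma_0,s+1}$. So the difference $w_n$ of the two solutions satisfies $\|w_n(t_0)\|_{\tau,0}\le2M$ for large $n$. By \eqref{nl} and \eqref{packet},
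\[
\|(1-\vartheta(D/n))\mathcal Aw_n(t_0)\|_{L^2}\ge c\delta_nn^{\mez},\qquad \|w_n(t_0)\|_{L^2}\le C\delta_nn^{\mez}.
\]
The frequencies $|\xi|\le\Lambda_1n|\xi_0|$ of $w_n$ contribute $O(n^{-1})\|w_n\|_{L^2}$ to the first norm, since $\mathcal A$ is pseudodifferential and $\Lambda_1<\Lambda_2$. The other frequencies contribute $O(n^{1/2}e^{-\tau\Lambda_1n|\xi_0|})$. Hence $\tau\Lambda_1\le\sigma_0$, and so $\tau\Lambda(t_0)\le\sigma_0$.

The inequality of the proposition thus holds outside the union of the boundaries of the $F_{M,\tau}$, for $M,\tau$ positive and rational. This union is meagre.
\end{proof}

\subsection{Proof of Theorem \ref{T3}.}
Let $d\ge2$ and $\omega_1=\omega(1)$. Consider the data
\[
\eta_0=\gamma\cos x_1,\qquad \psi_0=\gamma\omega_1^{-1}\cos x_2,
\]
where $\gamma$ is a small fixed multiple of $\eps$, so that they lie in $\mathcal O$. Then $z(0)=\gamma f$, with $f=\cos x_1+i\cos x_2$, and $\hat z(t,0)=0$ for all $t$.

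We first show that, for some real constant $\varkappa$,
\begin{equation}\label{profile}
z(t)=\gamma e^{i(\varkappa\gamma^2-\omega_1)t}f+o(\eps)\qquad\text{on }[0,T\eps^{-2}],
\end{equation}
in all Sobolev norms. Let $E_1$ be the space of functions with spectrum in $|\xi|=1$. We use \eqref{avg} and the first integral $I_\varphi$, with $\varphi=1-\omega_1/\omega$ for $\xi\ne0$ and $\varphi(0)=1$. They show that $\tilde z$ stays within $o(\eps)$ of $E_1$ in $L^2$, and hence in all Sobolev norms by interpolation. So the projection $z_1$ of $\tilde z$ on $E_1$ solves $\partial_tz_1=-i\omega_1z_1+X_1(z_1)$, up to an error $o(\eps)$ in $L^1_t$. Here $X_1$ is the Hamiltonian field of $\tilde H_4^{\rm res}|_{E_1}$.

The cubic field $X_1$ preserves the $L^2$ norm. It commutes with the isometries of the torus and with multiplication by unit complex numbers. The line $\mathbf Cf$ consists of the elements $F$ of $E_1$ which depend only on $x_1,x_2$, are even in each variable, and satisfy $F(x_2+\pi,x_1)=iF(x_1,x_2)$. It is therefore invariant, and $X_1(\gamma f)=i\varkappa\gamma^3f$ with $\varkappa$ real. Since $X_1$ has Lipschitz constant $O(\eps^2)$ on balls of radius $O(\eps)$, Gronwall's lemma gives \eqref{profile}.

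The solution is even in each variable. So $V$, $\beta$ and $W$ (for $\Theta=0$) vanish at the origin and have diagonal Jacobian matrices there. Consequently
\[
\log\Lambda(t)\ge-\int_0^t\partial_2V_2(t',0)\,dt' .
\]
For $t\le1$, \eqref{profile} gives $\partial_2V_2(t,0)=-\gamma\omega_1^{-1}\cos\omega_1t+o(\eps)$. Hence $\log\Lambda(t)\ge c\eps t$ on a fixed interval $[0,\tau_0]$.

For larger times we differentiate \eqref{kin} at the origin, and get
\[
\partial_2V_2=\partial_2W_2+\partial_t\log(1+\partial_2\beta_2).
\]
By Lemma \ref{drift},
\[
\overline\cW(f)=\frac{\omega_1}2\big(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0,\dots,0\big).
\]
Recall that $u=z+O(\eps^2)$. By \eqref{profile}, for $t>1$ the field $W$ is the sum of $\gamma^2\overline\cW(f)$, of terms of size $\eps^2$ oscillating at frequency $2(\omega_1-\varkappa\gamma^2)$, and of $o(\eps^2)$. For $t<1$ it is $O(\eps)$. Thus $\log\Lambda(t)\ge\frac14\omega_1\gamma^2t-C\eps$, with $C$ independent of $T$. Combining the two bounds, we obtain
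\[
\sup_{0\le t'\le t}\log\Lambda(t')\ge2c\,\ell_\eps(t)\qquad\text{for }0\le t\le T\eps^{-2},
\]
with a new constant $c$ independent of $T$.

The field $V$ depends continuously on the data in $C^0_tC^2_x$. So, for data in a neighbourhood of these, $\log\Lambda(t)$ changes by at most $\eps^3t$, and the last inequality holds with $c$ in place of $2c$. By Baire's theorem, this neighbourhood contains data for which Proposition \ref{generic} holds at all rational times. As $\Lambda$ is continuous, these data satisfy the conclusion of the theorem.

For $d=1$, take $\eta_0=0$ and $\psi_0=\gamma\omega_1^{-1}\cos x$. For $t\le1$ we have $z(t)=e^{tL}z(0)+O(\eps^2)$, and the argument for small times applies. \qed

\appendix
\section{Technical lemmas}\label{App}

\subsection{Changes of variables.}

\begin{lemm}\label{inv}
Let $r>1+d/2$ and $0\le m\le r$. If $\|\beta\|_{\sigma+\delta,r}\le c\min(1,\delta)$, then $\mathrm{id}+\beta$ is a diffeomorphism, and $\|f\circ(\mathrm{id}+\beta)^{-1}\|_{\sigma,m}\le2\|f\|_{\sigma+\delta,m}$.
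\end{lemm}

\begin{proof}
If $\|\gamma\|_{\sigma,r}\le2c\delta$ and $c$ is small, Taylor's series and \eqref{cauchy} give $\|f\circ(\mathrm{id}+\gamma)\|_{\sigma,m}\le2\|f\|_{\sigma+\delta,m}$. So the iteration $\gamma\mapsto-\beta\circ(\mathrm{id}+\gamma)$ preserves this ball. It is a contraction in $L^\infty$. Its limit stays in the ball by Fatou's lemma, and satisfies $\mathrm{id}+\gamma=(\mathrm{id}+\beta)^{-1}$.
\end{proof}

\subsection{Resonances.}
The function $\omega$ is increasing, and $\omega(a)/a$ is decreasing. In particular $\omega$ is subadditive. Also $\omega'(a)\asymp a^{-1/2}$ for $a\ge1$.

\begin{lemm}\label{three}
For $1\le a\le a'$ we have $\omega(a)+\omega(a')-\omega(a+a')\ge c\sqrt a$.
\end{lemm}

\begin{proof}
Since $\omega(a)/a$ is decreasing,
\[
\omega(a+a')-\omega(a')\le a\,\frac{\omega(a+a')}{a+a'}\le\frac{\omega(2a)}2=\frac{\omega(a)}{(1+\tanh^2ha)^{1/2}}.\qedhere
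\]
\end{proof}

\begin{lemm}\label{finite}
For every $h\in(0,\infty)$ there is $J_*$ such that each solution of \eqref{four} satisfies either $\{|\xi_1|,|\xi_2|\}=\{|\xi_3|,|\xi_4|\}$ or $\max_i\langle\xi_i\rangle\le J_*$.
\end{lemm}

\begin{proof}
Assume that the two pairs of lengths differ. We can then label the lengths $a_1<a_2\le a_3<a_4$, with
\[
\omega(a_1)+\omega(a_4)=\omega(a_2)+\omega(a_3),\qquad a_4\le a_1+a_2+a_3 .
\]
By Lemma \ref{three} and subadditivity,
\[
c\sqrt{a_2}\le\omega(a_1)+\omega(a_4)-\omega(a_2+a_3)\le2\omega(a_1),
\]
so $a_2\le Ca_1$. The $a_i^2$ are integers, hence $a_2-a_1\ge c/a_1$. Therefore
\[
ca_1^{-3/2}\le\omega(a_2)-\omega(a_1)=\omega(a_4)-\omega(a_3)\le Ca_1a_3^{-1/2}.
\]
Thus $a_4\le Ca_1^5$, and it suffices to bound $a_1$.

Put $y_i=\sqrt{a_i}$ and $\Delta=y_1+y_4-y_2-y_3$. Since $\omega(a)=\sqrt a+O(e^{-ha})$, we have $|\Delta|\le Ce^{-ha_1}$. As in \cite{BFP}, we bound $\Delta$ from below by multiplying by its conjugates. Each $y_i$ is a fourth root of an integer. So $\Delta$ is an algebraic integer of degree at most $256$, whose conjugates are bounded by $4y_4$. Hence $\Delta=0$ or $|\Delta|\ge(4y_4)^{-255}$. For large $a_1$ this forces $\Delta=0$.

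Finally, the second derivative of $y\mapsto\omega(y^2)=y(\tanh hy^2)^{1/2}$ is equivalent to $-16h^2y^3e^{-2hy^2}$ at infinity. This function is thus strictly concave for large $y$. Since $y_1+y_4=y_2+y_3$ and $y_1<y_2\le y_3<y_4$, we get $\omega(a_1)+\omega(a_4)<\omega(a_2)+\omega(a_3)$ when $a_1$ is large. This is a contradiction.
\end{proof}

\end{document}
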